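# A short proof of the Gasull–Giacomini theorems on algebraic traveling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasull and Giacomini characterized algebraic traveling waves by invariant algebraic curves. They then proved that the only algebraic fronts of the Fisher–Kolmogorov equation are those of Ablowitz and Zeppetella. We give short, self-contained proofs of both theorems. The difficult step is to exclude invariant curves of arbitrarily high degree. We reduce it to one polynomial identity and one comparison of leading terms, valid for every complex speed.

## 1. Introduction

### The theorems

Let $n\ge2$. Consider an equation $\partial_\xi^nu=F$ for $u(\xi,t)$, where $F$ is a smooth function of $u$ and its partial derivatives of order less than $n$. Substituting $u=U(\xi-ct)$ gives an equation
$$U^{(n)}=G_c(U,U',\dots,U^{(n-1)}),\tag{1}$$
or equivalently the system
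$$y_1'=y_2,\quad\dots,\quad y_{n-1}'=y_n,\quad y_n'=G_c(y_1,\dots,y_n).\tag{2}$$
Let $A=(a,0,\dots,0)$ and $B=(b,0,\dots,0)$ be critical points of (2), possibly equal. A *traveling wave from $a$ to $b$* is a nonconstant solution $U:\mathbb R\to\mathbb R$ of (1) with $U(-\infty)=a$ and $U(+\infty)=b$. It is *algebraic* if $p(U,U')\equiv0$ for some nonzero real polynomial $p$.

An invariant curve of (2) is *algebraic* if it lies in a one-dimensional set cut out by $n-1$ functionally independent polynomials. (The remark in Section 4 explains why the dimension must be specified.) An invariant curve *joins $A$ to $B$ with no critical point in between* if it contains these points and a nonconstant orbit running from $A$ to $B$.

**Theorem A** ([GG, Theorem 1.1]). *There is an algebraic traveling wave from $a$ to $b$ with speed $c$ if and only if (2) has an invariant algebraic curve joining $A$ to $B$ with no critical point in between.*

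**Theorem B** ([GG, Theorem 1.2]). *The Fisher–Kolmogorov equation $u_t=u_{\xi\xi}+u(1-u)$ has an algebraic traveling wave from $1$ to $0$ if and only if $c=5/\sqrt6$. These waves are exactly*
$$U(s)=\bigl(1+Ke^{s/\sqrt6}\bigr)^{-2},\qquad K>0.$$

For this equation (1) reads $U''+cU'+U(1-U)=0$. With $x=U$ and $y=U'$, differentiation along solutions is the operator
$$D=y\,\partial_x+(x^2-x-cy)\,\partial_y .$$
A *Darboux polynomial* is a nonconstant $f\in\mathbb C[x,y]$ such that $Df=kf$ for some polynomial $k$, called its *cofactor*. The difficulty in Theorem B is to find these polynomials without any bound on their degree.

### Earlier proofs

Ablowitz and Zeppetella [AZ] found the waves in Theorem B by Painlevé analysis. I know of two approaches to proving that there are no others.

1. Gasull and Giacomini [GG] expand $f$ in powers of $y$ and derive coupled recurrences for the leading coefficients. They solve these using Gamma-function summation identities. They then apply a theorem of Chavarriga, Giacomini and Grau [CGG], based on work of Seidenberg, on the value of a cofactor at a saddle. Finally they use the classical bound $c\ge2$ [KPP].

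2. Demina's method of Puiseux series [D1, D2] applies to a class of Liénard systems containing this one; see [D3, Theorems 4.4 and 4.5]. By the Newton–Puiseux theorem, one factors $f$ into branches at infinity, here of the form $y=\sum_{l\ge0}b_lx^{(3-l)/2}$. A nonlinear recurrence for the $b_l$ gives a compatibility condition at $l=6$. One must then determine which values of the free coefficient $b_6$ can occur.

Demina and Valls [DV] classified the invariant algebraic curves of quadratic Liénard equations. I have not been able to consult the text of that paper.

### What is new

The contribution is the proof. I claim no novelty for the statements, including Proposition C below.

The main simplification is in Section 2. We expand $f$ in powers of a corrected energy $H$, and a single leading term shows that $f$ is a polynomial in $H$. This gives the speed and the curve together. The proof uses no recurrence, series, special function, analysis of critical points or bound on $c$. Beyond basic algebra and calculus, Theorem B needs only uniqueness and analyticity for ordinary differential equations, and the fact that coprime polynomials in two variables have finitely many common zeros.

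Theorem A is the more elementary result, and its original proof is already short. Section 4 replaces the successive resultants of that proof by algebraic dependence. It also proves that the derivatives of $U$ tend to zero, which [GG] leaves implicit.

The ingredients have classical sources. Weighted degrees are a standard tool for Darboux polynomials, as in [LZ]. Energies corrected by lower-order terms are used to study movable singularities, as in [FH]. Expanding in powers of a polynomial that is given its own weight goes back to MacLane [M].

## 2. The Darboux polynomials

Let $c\in\mathbb C$, and put
$$\alpha=c/5,\qquad \beta=6\alpha^2-1,\qquad z=y+2\alpha x,$$
$$H=3z^2-2x^3-3\beta x^2+6\alpha\beta\,(z-3\alpha x).$$
The identity we need is
$$DH=-6\alpha H+\kappa x,\qquad\text{where }\ \kappa=6\alpha(1-36\alpha^4).\tag{3}$$
To check it, note that $Dx=z-2\alpha x$ and $Dz=x^2+\beta x-3\alpha z$. So $L=D+6\alpha$ satisfies
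$$
\begin{aligned}
L(z^2)&=2x^2z+2\beta xz, & L(x^3)&=3x^2z,\\
L(x^2)&=2xz+2\alpha x^2, & L(z-3\alpha x)&=x^2+(\beta-12\alpha^2)x.
\end{aligned}
$$
In $LH$ everything cancels except $6\alpha\beta(\beta-12\alpha^2)x=\kappa x$. This also shows how $H$ is found: each term removes the highest error left by the preceding terms.

**Proposition C.** *If $f$ is a Darboux polynomial of $D$, then $\kappa=0$ and $f$ is a polynomial in $H$. If moreover $c\ne0$, then $f$ is a constant multiple of a power of $H$.*

*Proof.* Let $Df=kf$. For the weighted degree with $\deg x=2$ and $\deg y=3$, the operator $D$ raises degrees by at most $1$. Hence $\deg k\le1$, so $k$ is a constant.

**A basis.** Since $H$ is quadratic in $y$ with constant leading coefficient, the products
$$x^iy^\varepsilon H^j\qquad(i,j\ge0,\ \ \varepsilon\in\{0,1\})$$
form a basis of $\mathbb C[x,y]$. Give this basis element the *weight* $2i+3\varepsilon+\pi j$. Distinct basis elements have distinct weights. (Any irrational number between $2$ and $6$ would serve in place of $\pi$.) Below, dots stand for linear combinations of basis elements of lower weight than the displayed term.

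**The action of $D-k$.** By the definition of $H$, the polynomial $y^2-\frac23x^3$ is a linear combination of $H,xy,x^2,y,x$. Thus $y^2=\frac23x^3+\cdots$, and
$$D(x^i)=i\,x^{i-1}y,\qquad D(x^iy)=i\,x^{i-1}y^2+x^i(x^2-x-cy)=\Bigl(1+\frac{2i}3\Bigr)x^{i+2}+\cdots.$$
For $m=x^iy^\varepsilon$, identity (3) gives
$$(D-k)(mH^j)=(Dm)H^j-(6\alpha j+k)\,mH^j+j\kappa\,xmH^{j-1}.$$
The last two terms weigh no more than $mH^j$. Therefore:

> $(*)$ If $m\neq1$ and $mH^j$ has weight $w$, then the highest weight occurring in $(D-k)(mH^j)$ is exactly $w+1$.

**The comparison.** Write $f=P(H)+g$, where $P$ is a polynomial and $g$ involves only basis elements with $m\ne1$. By (3), the equation $(D-k)f=0$ becomes
$$(D-k)g=kP(H)+6\alpha HP'(H)-\kappa\,xP'(H).\tag{4}$$
Every weight on the right has the form $\pi j$ or $2+\pi j$. Suppose $g\neq0$. Its highest weight is $r+\pi j$ for some integer $r\ge2$. By $(*)$, the weight $r+1+\pi j$ then occurs on the left. This is impossible, because $r+1\ge3$ and $\pi$ is irrational.

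Hence $g=0$ and $f=P(H)$, with $P$ nonconstant. Equation (4) now splits into
$$\kappa P'(H)=0,\qquad kP(H)+6\alpha HP'(H)=0.$$
The first equation gives $\kappa=0$. The second gives $k+6\alpha j=0$ whenever $H^j$ occurs in $P(H)$. If $\alpha\ne0$, only one such $j$ is possible. ∎

Conversely, when $\kappa=0$, identity (3) shows that all the nonconstant polynomials listed are Darboux polynomials. After the substitution $x\mapsto1-x$, the proposition contains [GG, Theorem 3.1], without its assumptions that $c\ge2$ and that the curve passes through the saddle.

## 3. Proof of Theorem B

Let $U$ be a traveling wave from $1$ to $0$ with $p(U,U')\equiv0$. Since $U$ solves a polynomial differential system, it is analytic. So some irreducible factor $f\in\mathbb C[x,y]$ of $p$ vanishes identically on $(U,U')$. By differentiation, so does $Df$. Thus $f$ and $Df$ have infinitely many common zeros, and $f$ divides $Df$.

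Proposition C gives $\kappa=0$. Since $c$ is real, either $\alpha=0$ or $\alpha^2=1/6$.

Suppose $\alpha=0$. By (3), $H=3U'^2-2U^3+3U^2$ is constant along the wave. So $U'^2$ has a limit at each end, and these limits are $0$ because $U$ is bounded. Then $H$ equals $1$ at $-\infty$ and $0$ at $+\infty$, a contradiction.

Hence $\alpha^2=1/6$ and $\beta=0$. By Proposition C, $H$ vanishes on the wave:
$$3(U'+2\alpha U)^2=2U^3.\tag{5}$$
In particular $U\ge0$. At a zero of $U$ we would also have $U'=0$, forcing $U\equiv0$ by uniqueness. So $U>0$, and we may put $V=U^{-1/2}$. Equation (5) becomes
$$(V'-\alpha V)^2=\alpha^2.$$
By continuity $V'-\alpha V$ is constant, so $V=\pm1+Ke^{\alpha s}$. Since $V$ is positive and nonconstant on $\mathbb R$, the sign is $+$ and $K>0$. Finally, $U(+\infty)=0$ forces $\alpha>0$. Thus $c=5/\sqrt6$, and $U$ has the stated form.

Conversely, let $\alpha=1/\sqrt6$, $K>0$, $W=(1+Ke^{\alpha s})^{-1}$ and $U=W^2$. From $W'=-\alpha W(1-W)$ we get
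$$U'=-2\alpha W^2(1-W),\qquad U''=2\alpha^2W^2(1-W)(2-3W).$$
Hence $U''+5\alpha U'=-U(1-U)$, and (5) holds. The limits of $U$ are $1$ and $0$, so $U$ is an algebraic traveling wave. ∎

## 4. Proof of Theorem A

**From a curve to a wave.** The orbit from $A$ to $B$ has the form $(U,U',\dots,U^{(n-1)})$, where $U$ is a traveling wave from $a$ to $b$. It lies in an algebraic set of dimension one. On each of the finitely many irreducible components of that set, the coordinates $y_1,y_2$ are algebraically dependent, by the definition of dimension. The product of these relations is a nonzero polynomial $p$ with $p(U,U')\equiv0$.

**From a wave to a curve.** Let $U$ be an algebraic traveling wave. We first show that every derivative of $U$ is algebraic over $\mathbb R(U)$.

Since $F$ is only assumed smooth, we work in the ring of smooth functions defined on dense open subsets of $\mathbb R$. Two such functions are identified if they agree on a dense open set. By uniqueness for (1), $U$ is not constant on any interval. So this ring contains the field $E=\mathbb R(U)$ of rational functions of $U$.

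By hypothesis $U'$ is algebraic over $E$. Write its minimal polynomial as $\mu(U,Y)$, with $\mu\in\mathbb R(X)[Y]$. It is square-free, because our ring has no nonzero nilpotents. Hence $\mu_Y(U,U')$ is invertible in $E[U']$. Differentiating $\mu(U,U')=0$ gives
$$U''=-U'\,\mu_X(U,U')/\mu_Y(U,U')\in E[U'].$$
So the finite-dimensional $E$-algebra $E[U']$ is closed under differentiation, and every $U^{(j)}$ is algebraic over $E$. Clearing denominators, we obtain nonzero polynomials $q_j\in\mathbb R[X,Y]$ with
$$q_j(U,U^{(j)})=0,\qquad j=1,\dots,n-1.\tag{6}$$
After removing factors that depend only on $X$, we may assume that $q_j(X_0,\cdot)$ is a nonzero polynomial for every $X_0$. The identities (6) hold on a dense set, and hence on all of $\mathbb R$.

The orbit of $U$ therefore lies in the set defined by the $n-1$ equations $q_j(y_1,y_{j+1})=0$. These polynomials are functionally independent, because $y_{j+1}$ occurs in the $j$-th one and in no other. The set has finitely many points over each value of $y_1$, so it has dimension one.

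It remains to find the ends of the orbit. Let $1\le j\le n-1$. As $s\to+\infty$, the cluster values of $U^{(j)}(s)$ form an interval in $[-\infty,+\infty]$. By (6), every finite point of this interval is a root of $q_j(b,\cdot)$. So the interval is a single point, and $U^{(j)}$ has a limit. This limit is $0$, since otherwise $j$ integrations would make $U$ unbounded.

Thus the orbit tends to $B$ as $s\to+\infty$, and likewise to $A$ as $s\to-\infty$. Being nonconstant, it contains no critical point. Its closure is the required invariant algebraic curve. ∎

**Remark on the definition.** In [GG], an algebraic curve is described as lying in the intersection of $n-1$ functionally independent hypersurfaces. This must be understood to mean that the hypersurfaces cut out something one-dimensional along the curve. Independence of the polynomials at generic points of $\mathbb R^n$ is not enough.

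For example, take $u_{\xi\xi\xi}=u_{\xi t}-(1-2u)u_\xi$ with $c=2$. System (2) has the first integral $I=y_3+2y_2+y_1-y_1^2$. The Fisher front of speed $2$ [KPP] gives an orbit from $(1,0,0)$ to $(0,0,0)$, on which the generically independent polynomials $I$ and $y_1I$ both vanish. But an algebraic wave from $1$ to $0$ would satisfy $I=0$, by the limits just proved. It would then be an algebraic Fisher front of speed $2$, contrary to Theorem B.
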